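\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\sfw}{\mathsf{w}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hash}{\mathbin{\#}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tail}{\mathsf{t}}
\newcommand{\head}{\mathsf{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\hdet}{hdet}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
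\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Matrix Traces and Quiver Algebras for Semisimple Hopf Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a semisimple Hopf algebra $H$ act on an $m$-Koszul Artin--Schelter regular algebra $A$. Crawford showed that $A\hash H$ is Morita equivalent to the path algebra of the McKay quiver modulo the derivatives of an explicit twisted superpotential. We give a short, direct proof. The superpotential on the quiver is the trace of a matrix of paths, so its cyclic symmetry is that of the trace, and the relations are identified by a minimality property which is visibly Morita invariant. We also give a short proof that $A\hash H$ is itself a derivation-quotient algebra.
\end{abstract}

\maketitle

\section{Introduction}

A presentation by a quiver with relations turns many questions about an algebra into questions about paths, and the McKay correspondence supplies some of the best known presentations of this kind. For a finite subgroup $G$ of $\SL(2,\Bbbk)$, the skew group algebra $\Bbbk[u,v]\hash G$ is Morita equivalent to a preprojective algebra \cite{RVdB}. For subgroups of $\SL(3,\Bbbk)$, the relations are the derivatives of a potential on the McKay quiver \cite[Section 4.4]{Gin}. Bocklandt--Schedler--Wemyss \cite{BSW} treated all finite subgroups of $\GL(n,\Bbbk)$ by allowing twisted superpotentials and higher derivatives.

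In noncommutative invariant theory, the polynomial ring gives way to an Artin--Schelter (AS) regular algebra $A$, and the group to a semisimple Hopf algebra $H$. If $A$ is $m$-Koszul, then its relations are the derivatives of order $\ell-m$ of a $\sigma$-twisted superpotential $\sfw\in V^{\otimes\ell}$, where $V=A_1$ and $\sigma\in\GL(V)$ \cite{DV}. Wu--Zhu \cite{WZ} studied group actions with trivial homological determinant on such algebras, and the general case was settled by Crawford \cite{Cra}. Our purpose is to give a simpler proof of Crawford's main theorem \cite[Theorem 1.2]{Cra}, in the following form.

\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $H$ be a semisimple Hopf algebra acting homogeneously on an $m$-Koszul AS regular algebra $A$, and let $Q$ be the McKay quiver of the action. Then $A\hash H$ is Morita equivalent to the derivation-quotient algebra $\Lambda=\scrD(\Phi,\ell-m)$ of a twisted superpotential $\Phi\in\Bbbk Q$, and $A^H\cong e_0\Lambda e_0$. The coefficients of $\Phi$ are given by the formula \eqref{formula}, and the twist is determined by $\sigma$ and the homological determinant.
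\end{thm}

The proof in \cite{Cra} has three stages. First, $A\hash H$ is shown to be a derivation-quotient algebra over $H$. This is the longest stage: three duals of the bimodule $V\otimes H$ are identified by means of an integral, and the resulting pairings are evaluated on a basis of matrix units. Next, a full idempotent fixed by the twist is constructed. Finally, the presentation is transferred to $Q$ using \cite[Lemma 2.2]{BSW}.

We bypass all three stages. The idea is easiest to see when the homological determinant is trivial. The Artin--Wedderburn decomposition of $H$ turns each $v\in V$ into a matrix whose entries are linear combinations of arrows. Substituting these matrices into $\sfw$ and taking the trace gives $\Phi$, which is therefore cyclically symmetric (Proposition \ref{cyclic}). To find the relations, we do not differentiate $\Phi$. Instead, we use that its derivatives of order $s$ span the smallest bimodule $N$ with $\Phi\in(\Bbbk Q)_sN$, a description which passes through the Morita equivalence at once (Proposition \ref{relations}). No bimodule duals or identities for integrals are needed, and any choice of primitive idempotents will do.

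The result of the first stage, \cite[Theorem 1.3]{Cra}, plays no part in our proof. As it is of independent interest, we give it a short proof too.

\begin{thm}[Theorem \ref{smash}]
Under the same hypotheses, $\sfw$ is a twisted superpotential over $H$, and $A\hash H$ is its derivation-quotient algebra of order $\ell-m$.
\end{thm}

Several of our ingredients have earlier sources. Obtaining a quiver superpotential by substituting matrices into a trace is familiar from orbifold gauge theory \cite{LNV}. The calculation in Proposition \ref{cyclic} is a twisted form of the one which proves that $HH_0$ is Morita invariant \cite[Section 1.2]{Lod}, and potentials over a semisimple base are treated modulo commutators in \cite{VdB}. Lemma \ref{corner} is standard Morita theory, used in the same way in \cite{BSW}. The description of coefficients by intertwiners is that of \cite{BSW,Cra}; see also \cite{LM}. Proposition \ref{hdet} is \cite[Theorem 1.1]{Cra}, and we prove it by the argument of \cite{MS,Cra}. Lemma \ref{twist} checks that the twist used in \cite{Cra} is an algebra automorphism, and is closely related to results on Nakayama automorphisms in \cite{CWZ,RRZ}. Our contribution is the direct route to Theorem \ref{intromain}, which relies on no result of \cite{Cra} or \cite{BSW}.

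\section{Preliminaries}

\subsection{Notation and conventions}
The field $\Bbbk$ is algebraically closed of characteristic $0$, and $\otimes$ means $\otimes_\Bbbk$. For subspaces $X$ and $Y$ of an algebra, $XY$ is the span of all products. Paths in a quiver are composed from left to right, and a path $p$ runs from $\tail(p)$ to $\head(p)$.

\subsection{Superpotentials on quivers}
Let $Q$ be a finite quiver, let $E$ be the span of the vertex idempotents $e_i$, and let $\mu$ be a graded automorphism of $\Bbbk Q$. Note that $\mu$ permutes the $e_i$. Define a linear map $\rot_\mu$ on $(\Bbbk Q)_\ell$ by sending each path $ap$, with first arrow $a$, to $p\,\mu(a)$. By bilinearity,
\begin{equation}\label{rot}
\rot_\mu(bc)=c\,\mu(b)\qquad\text{for } b\in(\Bbbk Q)_1e_i,\ c\in e_i(\Bbbk Q)_{\ell-1}.
\end{equation}
For a path $q$, let $\partial_q$ be the linear map which sends each path of the form $qp$ to $p$, and all other paths to $0$.

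\begin{defn}\label{quiverdef}
An element $\Phi\in(\Bbbk Q)_\ell$ is a \emph{$\mu$-twisted superpotential} if $\rot_\mu\Phi=\Phi$ and $e_i\Phi=\Phi\mu(e_i)$ for all $i$. We write $\partial^s\Phi$ for the span of the $\partial_q\Phi$ with $q$ of length $s$. The \emph{derivation-quotient algebra} of order $s$ is $\scrD(\Phi,s)=\Bbbk Q/\langle\partial^s\Phi\rangle$.
\end{defn}

Since $\partial_q\Phi\in e_{\head(q)}\,\Bbbk Q\,\mu(e_{\tail(q)})$, the space $\partial^s\Phi$ is an $E$-bimodule. For any $E$-subbimodule $N$ of $(\Bbbk Q)_{\ell-s}$,
\begin{equation}\label{minimal}
\partial^s\Phi\subseteq N\quad\Longleftrightarrow\quad\Phi\in(\Bbbk Q)_sN,
\end{equation}
because $\Phi=\sum_q q\,\partial_q\Phi$ and $\partial_q\big((\Bbbk Q)_sN\big)\subseteq N$, where $q$ runs over the paths of length $s$. Taking a quiver with one vertex, all of this applies to the tensor algebra $T=T_\Bbbk(V)$ of a finite-dimensional vector space $V$.

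\subsection{$m$-Koszul AS regular algebras}
Let $A=T/\langle\cR\rangle$, where $\cR\subseteq V^{\otimes m}$ and $m\geqslant2$. Put $W_i=V^{\otimes i}$ for $i<m$, and $W_i=\bigcap_{s+m+t=i}V^{\otimes s}\otimes\cR\otimes V^{\otimes t}$ for $i\geqslant m$. Put $\rho(2i)=mi$ and $\rho(2i+1)=mi+1$. The algebra $A$ is \emph{$m$-Koszul} if the complex
\begin{equation}\label{koszul}
\cdots\to A\otimes W_{\rho(2)}\to A\otimes W_{\rho(1)}\to A\to\Bbbk\to0
\end{equation}
is exact, where the differentials multiply the leading tensor factors of $W_{\rho(i)}$ into $A$. It is \emph{AS regular} of dimension $d$ and Gorenstein parameter $\ell$ if it has finite GK dimension and global dimension $d$, and, on each side, $\Ext^i_A(\Bbbk,A)$ is $\Bbbk[\ell]$ for $i=d$ and zero otherwise. We assume $d\geqslant2$, since otherwise there are no relations to describe. The only fact we need about these algebras is the following.

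\begin{thm}[{\cite[Theorem 11]{DV}; see also \cite[Section 2]{MS}}]\label{DV}
Let $A$ be $m$-Koszul and AS regular. Then $\rho(d)=\ell$, the space $W_\ell=\Bbbk\sfw$ is one-dimensional, and $\cR=\partial^{\ell-m}\sfw$. Moreover, $\sfw$ is preregular: there is $\sigma\in\GL(V)$ such that, for a basis $\{v_k\}$ of $V$,
\begin{equation}\label{wcyclic}
\sfw=\sum_kv_k\otimes u_k=\sum_ku_k\otimes\sigma(v_k),
\end{equation}
where the $u_k\in V^{\otimes(\ell-1)}$ are linearly independent.
\end{thm}

\subsection{Hopf actions and smash products}
We write $\varepsilon$ for the counit of a Hopf algebra, $S$ for its antipode, and $h\mapsto h_{(1)}\otimes h_{(2)}$ for its coproduct. A semisimple Hopf algebra is finite-dimensional, and satisfies $S^2=\id$ by the theorem of Larson--Radford \cite{LR1,LR2}. Hence $S(h_{(2)})h_{(1)}=\varepsilon(h)1$.

\begin{hypothesis}\label{hyp}
The algebra $A$ is $m$-Koszul and AS regular, with notation as in Theorem \ref{DV}. The Hopf algebra $H$ is semisimple, and $A$ is a left $H$-module algebra in which each $A_i$ is a submodule.
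\end{hypothesis}

This hypothesis is in force from now on. We do not need the action to be inner-faithful, as is assumed in \cite{Cra}.

The action on $V$ makes $T$ an $H$-module algebra, with $\cR$ as a submodule. All our calculations take place in $B=T\hash H$. This is the algebra generated by $V$ and $H$ subject to $hv=(h_{(1)}\cdot v)h_{(2)}$. It is graded by $B_i=V^{\otimes i}H=V^{\otimes i}\otimes H$, and left multiplication by $H$ on $B_i$ is the tensor product action. Since $B_1\otimes_HB_i=V\otimes B_i=B_{i+1}$, we have $B=T_H(B_1)$. The space $\cR H$ is an $H$-subbimodule of $B_m$, and
\begin{equation}\label{quotient}
A\hash H=B/\langle\cR H\rangle.
\end{equation}

A graded projective resolution of $\Bbbk$ over $A\hash H$ makes the one-dimensional space $\Ext^d_A(\Bbbk,\Bbbk)$ into an $H$-module. If $\eta$ is its character, then the \emph{homological determinant} of the action is $\hdet=\eta\circ S$ \cite{KKZ}.

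Finally, let $V_0,\dots,V_n$ be the irreducible $H$-modules, with $V_0$ trivial. The \emph{McKay quiver} of the action has vertices $0,\dots,n$, and $\dim\Hom_H(V_i,V\otimes V_j)$ arrows from $i$ to $j$.

\section{The homological determinant and the twist}

In this section we determine how $\sfw$ commutes with $H$ inside $B$.

\begin{prop}\label{hdet}
We have $h\cdot\sfw=\hdet(h)\sfw$ for all $h\in H$.
\end{prop}
\begin{proof}
Each $W_i$ is an $H$-submodule of $V^{\otimes i}$, so $H$ acts on $\sfw$ by a character $\chi$, and \eqref{koszul} is a projective resolution over $A\hash H$. Applying $\Hom_A(-,\Bbbk)$ kills its differentials. Hence $\Ext_A^d(\Bbbk,\Bbbk)$ is the dual module $W_\ell^*$, which has character $\eta=\chi\circ S$. Thus $\hdet=\chi\circ S^2=\chi$.
\end{proof}

Write $\chi=\hdet$, and let $\Xi(h)=\chi(h_{(1)})h_{(2)}$. This is an algebra automorphism of $H$, with inverse $h\mapsto\chi(S(h_{(1)}))h_{(2)}$. By Proposition \ref{hdet}, in $B$ we have
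\begin{equation}\label{normal}
h\sfw=(h_{(1)}\cdot\sfw)h_{(2)}=\sfw\,\Xi(h).
\end{equation}

\begin{lem}\label{twist}
The map $\nu=\sigma\otimes\Xi$, acting as $\sigma$ on $V$ and as $\Xi$ on $H$, defines a graded algebra automorphism of $B$.
\end{lem}
\begin{proof}
We must check that $\Xi(h)\sigma(v)=\sigma(h_{(1)}\cdot v)\,\Xi(h_{(2)})$ in $B$. Expanding both sides, it is enough to show that
\begin{equation}\label{compatible}
\chi(h_{(1)})\,h_{(2)}\cdot\sigma(v)=\chi(h_{(2)})\,\sigma(h_{(1)}\cdot v).
\end{equation}
However we split $V^{\otimes\ell}$ into a left and a right tensor factor, Proposition \ref{hdet} gives
\begin{align*}
(h\otimes1)\sfw&=\big(h_{(1)}\otimes S(h_{(3)})h_{(2)}\big)\sfw=\chi(h_{(1)})\big(1\otimes S(h_{(2)})\big)\sfw,\\
(1\otimes h)\sfw&=\big(S(h_{(1)})h_{(2)}\otimes h_{(3)}\big)\sfw=\chi(h_{(2)})\big(S(h_{(1)})\otimes1\big)\sfw.
\end{align*}
Applying these to the two expressions in \eqref{wcyclic}, respectively, we obtain
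\begin{align*}
\sum_k\chi(h_{(2)})\,h_{(1)}\cdot v_k\otimes u_k&=\sum_k\chi(h_{(1)})\chi(h_{(3)})\,v_k\otimes S(h_{(2)})\cdot u_k,\\
\sum_ku_k\otimes\chi(h_{(1)})\,h_{(2)}\cdot\sigma(v_k)&=\sum_k\chi(h_{(1)})\chi(h_{(3)})\,S(h_{(2)})\cdot u_k\otimes\sigma(v_k).
\end{align*}
The map $v\otimes u\mapsto u\otimes\sigma(v)$ takes the first right-hand side to the second, so it does the same to the left-hand sides. As the $u_k$ are linearly independent, \eqref{compatible} follows. The resulting endomorphism of $B=T\otimes H$ is bijective because $\sigma$ and $\Xi$ are.
\end{proof}

\section{The superpotential on the McKay quiver}\label{mainsec}

In this section we prove Theorem \ref{intromain}. Choose any primitive idempotents $e_i\in H$ with $He_i\cong V_i$. Identify $V_i$ with $He_i$, and put $e=e_0+\dots+e_n$. The $i$th block of $H$ has matrix units $e^{(i)}_{rt}$ with $e^{(i)}_{11}=e_i$. For $\alpha=(i,r)$, put $x_\alpha=e^{(i)}_{r1}\in He_i$ and $y_\alpha=e^{(i)}_{1r}\in e_iH$. Then
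\begin{equation}\label{units}
\sum_\alpha x_\alpha y_\alpha=1,\qquad\sum_\alpha y_\alpha x_\alpha=\delta,\qquad\text{where }\delta=\sum_i(\dim V_i)\,e_i.
\end{equation}
In particular $HeH=H$, and $\delta$ is a unit of $E=eHe=\bigoplus_i\Bbbk e_i$.

\begin{lem}\label{corner}
Let $Q$ be the McKay quiver of the action.
\begin{enumerate}
\item Choosing bases of the spaces $e_iB_1e_j$ as arrows identifies $eBe$ with $\Bbbk Q$.
\item The map $X\mapsto eXe$ is a bijection from $H$-subbimodules of $B$ to $E$-subbimodules of $\Bbbk Q$. It and its inverse preserve inclusions and products.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $H$-bimodules $X$ and $Y$, the natural map $eXe\otimes_EeYe\to e(X\otimes_HY)e$ is bijective, with inverse $b\otimes c\mapsto\sum_\alpha bx_\alpha\otimes y_\alpha c$. Hence $eBe=T_E(eB_1e)$. Also $e_iB_1e_j=e_i(V\otimes V_j)\cong\Hom_H(V_i,V\otimes V_j)$.

(2) Since $HeH=H$, the inverse is $N\mapsto HNH$, and $XY=XHeHY=XeY$.
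\end{proof}

We next adapt the twist to $e$. The automorphism $\Xi$ permutes the blocks of $H$, and any two primitive idempotents in a block are conjugate. So there are a permutation $\tau$ of the vertices and a unit $g\in H$ with $g^{-1}\Xi(e_{\tau(j)})g=e_j$ for all $j$. If $\Xi$ already permutes the $e_i$, we may take $g=1$. Put
\[
\mu(b)=g^{-1}\nu(b)g,\qquad\omega=\sfw g,\qquad\Phi=\delta\omega.
\]
Then $\mu(e_{\tau(j)})=e_j$, so $\mu$ restricts to a graded automorphism of $\Bbbk Q$. By \eqref{normal} and \eqref{wcyclic},
\begin{equation}\label{omega}
h\omega=\omega\mu(h)\quad(h\in H),\qquad\omega=\sum_kv_ku_kg=\sum_ku_kg\,\mu(v_k).
\end{equation}
In particular $\Phi\in eB_\ell e=(\Bbbk Q)_\ell$, and $H\omega=\omega H=\sfw H$. The next two propositions are the heart of the proof.

\begin{prop}\label{cyclic}
The element $\Phi$ is a $\mu$-twisted superpotential.
\end{prop}
\begin{proof}
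By \eqref{omega}, we have $e_i\Phi=\Phi\mu(e_i)$. By \eqref{units} and \eqref{omega}, $\Phi$ is a twisted matrix trace:
\[
\Phi=\sum_\alpha y_\alpha\,\omega\,\mu(x_\alpha)=\sum_{k,\alpha,\beta}\big(y_\alpha v_kx_\beta\big)\big(y_\beta u_kg\,\mu(x_\alpha)\big).
\]
If $\beta=(i,r)$, then the two bracketed factors lie in $(\Bbbk Q)_1e_i$ and $e_i(\Bbbk Q)_{\ell-1}$. So \eqref{rot} gives
\[
\rot_\mu\Phi=\sum_{k,\alpha,\beta}y_\beta u_kg\,\mu(x_\alpha y_\alpha v_kx_\beta)=\sum_{k,\beta}y_\beta u_kg\,\mu(v_k)\mu(x_\beta)=\sum_\beta y_\beta\,\omega\,\mu(x_\beta)=\Phi.\qedhere
\]
\end{proof}

\begin{prop}\label{relations}
We have $\partial^{\ell-m}\Phi=e(\cR H)e$.
\end{prop}
\begin{proof}
Put $s=\ell-m$. The bimodule $\sfw H=H\omega$ satisfies $e(\sfw H)e=eHe\,\omega=E\Phi$, since $\delta$ is a unit of $E$. For any $H$-subbimodule $X$ of $B_m$,
\[
\partial^s\Phi\subseteq eXe
\ \Longleftrightarrow\ E\Phi\subseteq(eB_se)(eXe)
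\ \Longleftrightarrow\ \sfw H\subseteq B_sX
\ \Longleftrightarrow\ \cR H\subseteq X.
\]
The first equivalence is \eqref{minimal}, and the second is Lemma \ref{corner}(2). For the third, note that $B_sX=V^{\otimes s}\otimes X$, which contains $\sfw$ exactly when $X$ contains $\partial^s\sfw=\cR$. By Lemma \ref{corner}(2), the bimodules $\partial^s\Phi$ and $e(\cR H)e$ are therefore contained in the same $E$-subbimodules of $(\Bbbk Q)_m$, so they are equal.
\end{proof}

It remains to write $\Phi$ in terms of paths. Right multiplication by an arrow $a:i\to j$ is an $H$-module map $V_i\to V\otimes V_j$, and these maps form a basis of $\Hom_H(V_i,V\otimes V_j)$. They therefore decompose $V\otimes V_j$ as $\bigoplus_{\head(a)=j}V_{\tail(a)}$. Let $\psi_a:V\otimes V_j\to V_{\tail(a)}$ be the projections, so that $b=\sum_a\psi_a(b)\,a$ for $b\in B_1e_j$. For a path $p=a_1\cdots a_\ell$ ending at $j$, put
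\[
\psi_p=\psi_{a_1}\circ(\id_V\otimes\psi_{a_2})\circ\dots\circ(\id_V^{\otimes(\ell-1)}\otimes\psi_{a_\ell})\ :\ V^{\otimes\ell}\otimes V_j\to V_{\tail(p)}.
\]
Iterating the previous identity gives $b=\sum_p\psi_p(b)\,p$ for $b\in B_\ell e_j$.

Since $He_{\tau(j)}\omega=H\omega e_j=\sfw He_j$, right multiplication by $\omega$ is an isomorphism
\[
\theta_j:V_{\tau(j)}\to\Bbbk\sfw\otimes V_j.
\]
Thus $\tau$ is the permutation given by tensoring with $\hdet$. By Schur's lemma, $\psi_p\theta_j$ is a scalar $\lambda_p$ if $\tail(p)=\tau(j)$, and is zero otherwise. Taking $b=\theta_j(e_{\tau(j)})$ gives $e_{\tau(j)}\omega=\sum_p\lambda_pp$. Multiplying by $\dim V_{\tau(j)}$ and summing over $j$, we obtain
\begin{equation}\label{formula}
\Phi=\sum_{j=0}^n\ \sum_{p:\,\tau(j)\to j}\tr(\psi_p\theta_j)\,p,
\end{equation}
where $p$ has length $\ell$ and $\tr$ is the usual trace. In computations, the $\psi_a$ may be any bases of the spaces $\Hom_H(V\otimes V_j,V_i)$, the arrows being the dual bases. Likewise the $\theta_j$ may be any isomorphisms, since $g$ can be rescaled in each block.

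We can now assemble the main theorem.

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}. Then $A\hash H$ is Morita equivalent to
\[
\Lambda=e(A\hash H)e\cong\scrD(\Phi,\ell-m),
\]
where $\Phi$ is the $\mu$-twisted superpotential \eqref{formula} on the McKay quiver. The twist $\mu$ is $\sigma\otimes\Xi$ followed by conjugation by $g$, and $\mu(e_i)=e_j$ when $V_i\cong\hdet\otimes V_j$. Moreover, $A^H\cong e_0\Lambda e_0$.
\end{thm}
\begin{proof}
Since $HeH=H$, the idempotent $e$ is full in $A\hash H$, which gives the Morita equivalence. By \eqref{quotient} and Lemma \ref{corner}, we have $\Lambda=\Bbbk Q/\langle e(\cR H)e\rangle$. This is $\scrD(\Phi,\ell-m)$ by Propositions \ref{cyclic} and \ref{relations}.

Finally, $e_0$ is the central idempotent of the trivial representation, so $he_0=\varepsilon(h)e_0$ and $e_0\cdot A=A^H$. Hence $e_0(ah)e_0=\varepsilon(h)(e_0\cdot a)e_0$ for $a\in A$ and $h\in H$. It follows that $a\mapsto ae_0$ is an algebra isomorphism $A^H\to e_0\Lambda e_0$.
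\end{proof}

\begin{rem}\label{normalisation}
Our $\Phi$ is normalised as in \cite{BSW}. In \cite{Cra}, the idempotents are chosen so that $g=1$ is allowed, and the superpotential used is $e\sfw e=\delta^{-1}\Phi=\sum_p\lambda_pp$. This gives the same relations, since $\partial_q\Phi=(\dim V_{\tail(q)})\,\partial_q(\delta^{-1}\Phi)$. See also Remark \ref{traces}.
\end{rem}

\section{The smash product as a derivation-quotient algebra}

This section is independent of Section \ref{mainsec}, except for the final remark. We first recall the definitions over a semisimple base from \cite{BSW}, with the conventions of \cite{Cra}.

Let $\Tr$ be the character of the regular representation of $H$, divided by $\dim H$. The form $\Tr(hh')$ is symmetric and nondegenerate, and $\Tr$ is invariant under every algebra automorphism of $H$. We use the standard fact that $\Tr$ is the normalised integral of $H^*$ (see \cite{LR1,Mon}), so that
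\begin{equation}\label{integral}
h_{(1)}\Tr(h_{(2)})=\Tr(h)1.
\end{equation}
For each linear functional $\psi$ on $B_1$, there are a unique right $H$-linear map $R\psi:B_1\to H$ and a unique left $H$-linear map $L\psi:B_1\to H$ with $\Tr\circ R\psi=\psi=\Tr\circ L\psi$. For $x\in B_1$ and $b\in B$, put $\llbracket\psi,xb\rrbracket=R\psi(x)\,b$ and $\llbracket bx,\psi\rrbracket=b\,L\psi(x)$.

\begin{defn}\label{Hdef}
An element $\Omega\in B_\ell$ is a \emph{$\nu$-twisted superpotential over $H$} if $h\Omega=\Omega\nu(h)$ for all $h\in H$, and $\llbracket\psi\circ\nu,\Omega\rrbracket=\llbracket\Omega,\psi\rrbracket$ for all $\psi\in B_1^*$. The algebra $\scrD_H(\Omega,s)$ is the quotient of $B$ by the ideal generated by the elements $\llbracket\psi_1,\dots\llbracket\psi_s,\Omega h\rrbracket\dots\rrbracket$, where $\psi_i\in B_1^*$ and $h\in H$.
\end{defn}

\begin{thm}\label{smash}
Assume Hypothesis \ref{hyp}. Then $\sfw$ is a $\nu$-twisted superpotential over $H$, where $\nu=\sigma\otimes\Xi$, and $A\hash H=\scrD_H(\sfw,\ell-m)$.
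\end{thm}
\begin{proof}
The first condition of Definition \ref{Hdef} is \eqref{normal}. The space $B_1^*$ is spanned by the functionals $\psi_{f,c}(vh)=f(v)\Tr(ch)$, where $f\in V^*$ and $c\in H$. From the definitions,
\[
R\psi_{f,c}(v)=f(v)c,\qquad L\psi_{f,c}(x)=L\psi_{f,1}(xc),\qquad\psi_{f,c}\circ\nu=\psi_{f\sigma,\,\Xi^{-1}(c)}.
\]
By \eqref{integral}, we have $\psi_{f,1}(hv)=f(h_{(1)}\cdot v)\Tr(h_{(2)})=f(v)\Tr(h)$, and so $L\psi_{f,1}(v)=f(v)1$. Now \eqref{normal} and \eqref{wcyclic} give
\[
\llbracket\sfw,\psi_{f,c}\rrbracket=\llbracket\sfw c,\psi_{f,1}\rrbracket=\Xi^{-1}(c)\llbracket\sfw,\psi_{f,1}\rrbracket=\Xi^{-1}(c)\sum_kf(\sigma(v_k))\,u_k=\llbracket\psi_{f,c}\circ\nu,\sfw\rrbracket,
\]
which is the second condition.

Put $s=\ell-m$. Each $\llbracket\psi,-\rrbracket$ maps $B_{i+1}\cR H$ into $B_i\cR H$, and $\sfw H\subseteq B_s\cR H$. So the relations of $\scrD_H(\sfw,s)$ lie in $\cR H$. As $\llbracket\psi_{f,1},vb\rrbracket=f(v)b$, those which use only the functionals $\psi_{f,1}$ already span $(\partial^s\sfw)H=\cR H$. The result follows from \eqref{quotient}.
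\end{proof}

\begin{rem}\label{traces}
Definition \ref{Hdef} also makes sense for $\Bbbk Q$ over $E$. If every $e_i$ has trace $1$, it agrees with Definition \ref{quiverdef}. Suppose that we use the restricted trace $\Tr(e_i)=\dim V_i/\dim H$ instead, and replace $\Phi$ by $\delta^{-1}\Phi$. For $\psi$ dual to an arrow $i\to j$, both sides of $\llbracket\psi\circ\mu,\Phi\rrbracket=\llbracket\Phi,\psi\rrbracket$ are then multiplied by $\dim H/(\dim V_i\dim V_j)$. So Proposition \ref{cyclic} also says that the element $\delta^{-1}\Phi$ of Remark \ref{normalisation} is a $\mu$-twisted superpotential for the restricted trace, as in \cite{Cra}.
\end{rem}

\section{Examples}

We finish by recovering two calculations from \cite[Section 6]{Cra}.

\begin{example}
Let $H=(\Bbbk G)^*$ for a finite group $G$, with primitive idempotents $e_\gamma$ for $\gamma\in G$. Choose each $v_k$ to be $G$-homogeneous, of degree $\gamma_k$. Here $e=\delta=1$ and we may take $g=1$, so $\Lambda=A\hash H$ and $\Phi=\sfw$. The arrows are the elements $v_ke_\gamma:\gamma_k\gamma\to\gamma$. Substituting $v_k=\sum_\gamma v_ke_\gamma$ shows that $\Phi$ is obtained from $\sfw$ by replacing each monomial with the sum of its $|G|$ lifts to $Q$.
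\end{example}

\begin{example}
Let the Kac--Palyutkin algebra act on $A=\Bbbk\langle u,v\rangle/\langle\sfw\rangle$, where $\sfw=u^2-v^2$, with the action and the numbering of modules as in \cite[Example 6.1]{Cra}. Then $V_0,\dots,V_3$ are one-dimensional, $V_4=V$, and $\tau=(0\ 1)(2\ 3)$. There are arrows $a_k:k\to4$ and $b_k:4\to k$ for $0\leqslant k\leqslant3$. With $\mathrm{i}^2=-1$, we may take the following matrices:
\[
\begin{array}{c|cccc}
k&0&1&2&3\\\hline
\psi_{a_k}(u\otimes-)&(1,0)&(1,0)&(0,1)&(0,1)\\
\psi_{a_k}(v\otimes-)&(0,1)&(0,-1)&(\mathrm{i},0)&(-\mathrm{i},0)
\end{array}
\]
The matrices for $b_k$ are their transposes, with $\mathrm{i}$ replaced by $-\mathrm{i}$. We take $\theta_k=1$ for $k\leqslant3$, and $\theta_4=\operatorname{diag}(1,-1)$. Formula \eqref{formula} gives
\[
\Phi=2\,(a_0b_1+a_1b_0+a_2b_3+a_3b_2+b_0a_0+b_1a_1-b_2a_2-b_3a_3).
\]
Since $\ell=m=2$, the relations of $\Lambda$ are $a_0b_1=a_1b_0=a_2b_3=a_3b_2=0$ and $b_0a_0+b_1a_1=b_2a_2+b_3a_3$.
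\end{example}

\begin{thebibliography}{RVdB}

\bibitem[BSW]{BSW} R. Bocklandt, T. Schedler and M. Wemyss, \emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra \textbf{214} (2010), 1501--1522.

\bibitem[CWZ]{CWZ} K. Chan, C. Walton and J. J. Zhang, \emph{Hopf actions and Nakayama automorphisms}, J. Algebra \textbf{409} (2014), 26--53.

\bibitem[Cra]{Cra} S. Crawford, \emph{Superpotentials and quiver algebras for semisimple Hopf actions}, arXiv:2103.16675.

\bibitem[DV]{DV} M. Dubois-Violette, \emph{Multilinear forms and graded algebras}, J. Algebra \textbf{317} (2007), 198--225. Numbering as in arXiv:math/0604279.

\bibitem[Gin]{Gin} V. Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[KKZ]{KKZ} E. Kirkman, J. Kuzmanovich and J. J. Zhang, \emph{Gorenstein subrings of invariants under Hopf algebra actions}, J. Algebra \textbf{322} (2009), 3640--3669.

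\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LNV]{LNV} A. Lawrence, N. Nekrasov and C. Vafa, \emph{On conformal theories in four dimensions}, arXiv:hep-th/9803015.

\bibitem[LM]{LM} P. Le Meur, \emph{On the Morita reduced versions of skew group algebras of path algebras}, arXiv:1810.12612.

\bibitem[Lod]{Lod} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem[Mon]{Mon} S. Montgomery, \emph{Representation theory of semisimple Hopf algebras}, in: Algebra---Representation Theory (Constanta, 2000), Kluwer, 2001, 189--218.

\bibitem[MS]{MS} I. Mori and S. P. Smith, \emph{$m$-Koszul Artin--Schelter regular algebras}, J. Algebra \textbf{446} (2016), 373--399.

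\bibitem[RVdB]{RVdB} I. Reiten and M. Van den Bergh, \emph{Two-dimensional tame and maximal orders of finite representation type}, Mem. Amer. Math. Soc. \textbf{80} (1989), no. 408.

\bibitem[RRZ]{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, \emph{Skew Calabi--Yau algebras and homological identities}, Adv. Math. \textbf{264} (2014), 308--354.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. (N.S.) \textbf{21} (2015), 555--603.

\bibitem[WZ]{WZ} Q.-S. Wu and C. Zhu, \emph{Skew group algebras of Calabi--Yau algebras}, J. Algebra \textbf{340} (2011), 53--76.

\end{thebibliography}

\end{document}
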